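\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\overline{\mathcal{R}}}
\newcommand{\Mf}{\mathcal{M}_{\mathrm f}}
\newcommand{\Tf}{\mathcal{T}_{\mathrm f}}
\newcommand{\lf}{\ell^2_{\mathrm f}}
\newcommand{\gh}{d_{\mathrm{GH}}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pack}{Pack}

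\title[The space of compact geodesic spaces]{Topological type of the space of \\ compact geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23, Secondary 54C55, 54E35, 57N20}
\keywords{Gromov-Hausdorff distance, geodesic space, Riemannian metric, absolute retract, Hilbert space, metric thickening}

\begin{document}

\begin{abstract}
We prove that the space of compact geodesic spaces with the Gromov-Hausdorff distance is homeomorphic to $\ell^2$, answering a question of Banakh, Cauty, and Zarichnyi.
The same holds for the Gromov-Hausdorff completion of the set of Riemannian metrics on any closed connected manifold of dimension at least three.
The main step is an explicit retraction of the Gromov-Hausdorff space onto each of these spaces.
We also identify the spaces of real trees, of finite trees, and of finite metric spaces.
\end{abstract}

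\maketitle

\section{Introduction}
The Gromov-Hausdorff distance $\gh$ makes the set $\M$ of isometry classes of nonempty compact metric spaces into a complete separable metric space.
It goes back to Edwards \cite{Ed}, who was motivated by the space of Riemannian geometries on a manifold, and to Gromov.
Limits of closed connected Riemannian manifolds lie in the closed subset $\G\subset\M$ of geodesic spaces, and every element of $\G$ is such a limit \cite{Cas}.

Banakh, Cauty, and Zarichnyi \cite[Section 9]{BCZ} asked for the topological types of $\M$ and of several of its subspaces.
In particular, they asked whether $\G$, whose elements they call convex metric compacta, is homeomorphic to the Hilbert space $\ell^2$.
Ishiki \cite{I1,I2} embedded every compact metrizable space into $\G$ and into the space of real trees.
Recently he proved that $\M$ itself is homeomorphic to $\ell^2$ \cite{I3}.
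His proof takes convex combinations of pseudometrics and passes through compact subsets of a Banach space. Neither operation preserves the geodesic property.

For metric measure spaces, Kazukawa, Nakajima, and Shioya \cite{KNS} studied global topology by means of two devices.
They produced midpoints by affine operations on measures in a normed space, and they destroyed compactness by taking the $l_\infty$-product with a small space having many separated points.
In this paper we bring the second device to the question on $\G$, where it is used to recognize $\ell^2$. Like the first, our way to supply an arbitrary compact metric space with geodesics involves affine operations on measures.

\subsection*{Geodesic spaces}
Our basic result says that a compact metric space can be made geodesic in a continuous way.

\begin{thm}\label{retract}
There exists a retraction $\Phi\colon\M\to\G$ such that
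\[
\gh(\Phi(X),X)\le 25\sqrt{\diam X\cdot\dist(X,\G)}\qquad(X\in\M).
\]
\end{thm}

A natural attempt is to thicken $X$ and to take the induced length metric. In general this is discontinuous, because distances jump when two parts of the thickening touch.
We use the set of probability measures $\mu$ on $X$ on which $\iint d^{3/2}\,d\mu\,d\mu$ is at most a given constant.
Such sets were introduced by Adams, M\'emoli, Moy, and Wang \cite{AMMW}, following \cite{AAF}, for the purposes of persistent homology.
Our observation is that, above the scale at which $X$ has approximate midpoints, this functional has no critical point of index zero or one. We deduce that the length metric varies continuously.

Together with Ishiki's theorem, the retraction leads to an affirmative answer to the question.

\begin{thm}\label{geod}
The space $\G$ is homeomorphic to $\ell^2$.
\end{thm}

\subsection*{Riemannian metrics on a fixed manifold}
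For a closed connected smooth manifold $N$, let $\cR(N)$ be the closure in $\M$ of the set of all $(N,d_g)$, where $g$ is a Riemannian metric.
This is the Gromov-Hausdorff completion of the moduli space of Riemannian metrics on $N$.
Ferry and Okun \cite{FO} showed that it contains many singular spaces when $\dim N\ge3$.
As a subset of $\G$ it depends on $N$. For instance, a circle is not a limit of metrics on $S^3$. Its topological type turns out not to depend on $N$.

\begin{thm}\label{riem}
Let $N$ be a closed connected smooth manifold with $\dim N\ge3$. Then $\cR(N)$ is a retract of $\M$ and is homeomorphic to $\ell^2$.
\end{thm}

\subsection*{Trees and finite spaces}
Let $\T\subset\G$ be the set of compact real trees, $\Tf\subset\T$ the set of finite trees, and $\Mf\subset\M$ the set of finite metric spaces.
Denote by $\lf$ the subspace of $\ell^2$ consisting of finitely supported sequences.
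The second sentence of the next theorem answers two more questions from \cite[Section 9]{BCZ}.

\begin{thm}\label{fin}
The space $\T$ is homeomorphic to $\ell^2$. Both $\Tf$ and $\Mf$ are homeomorphic to $\lf$.
\end{thm}

Table \ref{tab} collects the results.
From the preprint \cite{I3} we use only the statement that $\M$ is an absolute retract. The retractions and the result on $\Mf$ do not depend on it.

\begin{table}[ht]
\caption{Subspaces of $\M$. Entries with ${}^*$ are proved here.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
& $\M$ & $\G$ & $\cR(N)$, $\dim N\ge3$ & $\T$ & $\Tf$ & $\Mf$\\\hline\hline
retract of $\M$ & Yes & Yes${}^*$ & Yes${}^*$ & Yes${}^*$ & No & No\\\hline
topological type & $\ell^2$ & $\ell^2\,{}^*$ & $\ell^2\,{}^*$ & $\ell^2\,{}^*$ & $\lf\,{}^*$ & $\lf\,{}^*$\\\hline
\end{tabular}
\end{table}

The plan of the paper is the following.
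Section \ref{sec:prelim} fixes notation and states the results that we quote.
In Section \ref{sec:thick}, we prove the continuity of the thickenings, which is the core of the paper.
In Section \ref{sec:geod}, we prove Theorems \ref{retract} and \ref{geod}.
In Section \ref{sec:riem}, we prove Theorem \ref{riem}. The additional point there is that thickening creates no new loops.
In Section \ref{sec:fin}, we prove Theorem \ref{fin} by recording information in small factors of high multiplicity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gromov-Hausdorff distance}
We refer to \cite{BBI} for length spaces and for $\gh$.
Recall that $2\gh(X,Y)$ is the infimum of the distortions of correspondences between $X$ and $Y$.
If $X_n\to X$ in $\M$, then all these spaces embed isometrically into one compact metric space in such a way that $X_n\to X$ in the Hausdorff distance \cite[Lemma A.1]{GPW}.
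We write $rX$ for $X$ with its metric multiplied by $r$, and $X\times_\infty Y$ for the product with the maximum metric.
This product is continuous on $\M\times\M$, and a product of geodesic spaces is geodesic.

Let $\Pack(X,s)$ be the largest cardinality of a subset of $X$ with mutual distances at least $s$. Then
\begin{equation}\label{pack}
\Pack(X,s)\le\Pack(Y,s/2)\quad\text{if }\gh(X,Y)<s/4.
\end{equation}
In particular, $\Pack(\cdot,s)$ is bounded on compact subsets of $\M$.

\begin{dfn}[Midpoint defect]
For $X\in\M$, we set
\[
\eta(X):=\max_{x,y\in X}\min_{z\in X}\Big(\max\{d(x,z),d(z,y)\}-\frac12d(x,y)\Big).
\]
\end{dfn}

We have $\eta(X)=0$ if and only if $X\in\G$. Using correspondences, we see that $\eta$ is $3$-Lipschitz. Hence
\begin{equation}\label{eta}
\eta(X)\le3\dist(X,\G).
\end{equation}

\subsection{Measures}
Let $Z$ be a compact metric space and $P(Z)$ the set of Borel probability measures on $Z$.
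For a signed measure $\sigma$ of total mass zero, we use the Kantorovich norm
\[
\|\sigma\|:=\sup\Big\{\int f\,d\sigma \Bigm| f\colon Z\to\R\text{ is $1$-Lipschitz}\Big\}.
\]
The metric $\|\mu-\nu\|$ makes $P(Z)$ compact and induces the weak topology, and $\|\mu-\delta_z\|=\int d(z,\cdot)\,d\mu$.
For a closed subset $X\subset Z$, the inclusion $P(X)\subset P(Z)$ is isometric. If $X_n\to X$ in the Hausdorff distance, then so does $P(X_n)\to P(X)$.
The length $L(\gamma)$ of a path of measures always refers to this norm.

For signed measures $\sigma,\tau$, we put
\[
k(x,y):=d(x,y)^{3/2},\qquad B(\sigma,\tau):=\iint k\,d\sigma\,d\tau,\qquad E(\sigma):=B(\sigma,\sigma).
\]
Since $k$ is Lipschitz, $B$ is Lipschitz on $P(Z)\times P(Z)$.

\subsection{Infinite-dimensional topology}
All maps are continuous. The terms AR and ANR refer to metrizable spaces, and $Q$ is the Hilbert cube.

\begin{thm}[Ishiki \cite{I3}]\label{ishiki}
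The space $\M$ is an AR.
\end{thm}

\begin{thm}[Toru\'nczyk \cite{T1,T2}]\label{tor}
A complete separable AR $\A$ is homeomorphic to $\ell^2$ if, for any open cover $\mathcal U$ of $\A$ and any maps $f_n\colon Q\to\A$, $n=1,2,\dots$, there exist maps $g_n\colon Q\to\A$ that are $\mathcal U$-close to $f_n$ and whose images form a discrete family.
\end{thm}

\begin{thm}[Mogilski \cite{Mo}, see \cite{CDM}]\label{mog}
An AR $\A$ is homeomorphic to $\lf$ if the following {\rm(a)--(c)} hold.
\begin{enumerate}
\item[(a)] $\A$ is a countable union of finite-dimensional compact sets.
\item[(b)] For any compact $K\subset\A$ and any open cover $\mathcal U$, there exists a map $h\colon\A\to\A$ that is $\mathcal U$-close to the identity and satisfies $\overline{h(\A)}\cap K=\emptyset$.
\item[(c)] Let $K$ be a finite-dimensional compact metric space and $K_0\subset K$ a closed set. Every map $f\colon K\to\A$ that is injective on $K_0$ is a uniform limit of embeddings agreeing with $f$ on $K_0$.
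\end{enumerate}
\end{thm}

\begin{thm}[Haver \cite{H}]\label{haver}
A locally contractible metric space that is a countable union of finite-dimensional compact sets is an ANR.
\end{thm}

We also use three standard facts \cite{S}. A retract of an AR is an AR. A contractible ANR is an AR. A subset $\A'$ of an AR $\A$ is an AR if it is homotopy dense, that is, if there is a homotopy $h_r\colon\A\to\A$ with $h_0=\mathrm{id}$ and $h_r(\A)\subset\A'$ for $r>0$.

For an open cover $\mathcal U$ of $\A\subset\M$, we call
\[
e(X):=\frac12\min\Big\{1,\sup_{U\in\mathcal U}\dist(X,\A\setminus U)\Big\}
\]
the \emph{gauge} of $\mathcal U$. It is positive and $\frac12$-Lipschitz, and the closed $e(X)$-ball at $X$ lies in a member of $\mathcal U$. Note that
\begin{equation}\label{gauge}
e(X)\ge\tfrac23e(X')\quad\text{if }\gh(X,X')\le e(X).
\end{equation}

\section{Thickenings are geodesic and vary continuously}\label{sec:thick}

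\begin{dfn}[Thickening]
For $X\in\M$ and $a>0$, put $t:=a^{3/2}/2$ and
\[
V_a(X):=\{\mu\in P(X)\mid E(\mu)\le t\},\qquad V^\circ_a(X):=\{\mu\in P(X)\mid E(\mu)<t\}.
\]
Let $\rho_a(\mu,\nu)$ be the infimum of the lengths of paths in $V_a(X)$ from $\mu$ to $\nu$.
For $\mu\in V_a(X)$, put $u_\mu(z):=B(\mu,\delta_z)$. A point $z\in X$ is a \emph{center} of $\mu$ if $u_\mu(z)\le t$.
We call $\mu$ \emph{regular} if $\min_Xu_\mu<t$, and \emph{critical} otherwise.
\end{dfn}

\begin{lem}\label{cone}
Every $\mu\in V_a(X)$ has a center. For any center $z$ and any $s\in[0,1]$,
\[
E((1-s)\mu+s\delta_z)\le(1-s^2)t\quad\text{and}\quad\rho_a(\mu,\delta_z)\le a.
\]
In particular, $V_a^\circ(X)$ is dense in $V_a(X)$.
\end{lem}

\begin{proof}
A center exists because $\int u_\mu\,d\mu=E(\mu)\le t$. The first inequality follows from
\[
E((1-s)\mu+s\delta_z)=(1-s)^2E(\mu)+2s(1-s)u_\mu(z).
\]
Thus the segment from $\mu$ to $\delta_z$ lies in $V_a(X)$. By Jensen's inequality its length is at most $u_\mu(z)^{2/3}\le a$.
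\end{proof}

In the rest of this section we assume that
\[
a\ge8\eta(X),
\]
and we abbreviate $\eta:=\eta(X)$, $V:=V_a(X)$, $V^\circ:=V_a^\circ(X)$, and $\rho:=\rho_a$.

\begin{lem}\label{dirac}
For any $x,y\in X$, we have $d(x,y)\le\rho(\delta_x,\delta_y)\le(1+8\eta/a)\,d(x,y)$.
\end{lem}

\begin{proof}
The lower bound is clear. Put $l:=d(x,y)$. If $l\le a$, then $E\le l^{3/2}/2\le t$ on the segment from $\delta_x$ to $\delta_y$, so that $\rho(\delta_x,\delta_y)=l$.
Let $l>a$, and let $j$ be the least integer with $2^{-j}l\le a/2$. Then $2^j<4l/a$.
Inserting approximate midpoints $j$ times, we join $x$ to $y$ by a chain of $2^j$ steps, each of length at most $2^{-j}l+2\eta\le a$.
Hence $\rho(\delta_x,\delta_y)\le l+2^{j+1}\eta\le l+8l\eta/a$.
\end{proof}

The next lemma says that a critical point has index at least two. Its proof explains the exponent $3/2$: the power $d^{3/2}$ is strictly convex, while its square root is strictly subadditive.

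\begin{lem}\label{index}
Let $\mu\in V$ be critical. Then $E(\mu)=t$ and $u_\mu=t$ on $\supp\mu$.
Moreover, there exist Lipschitz functions $\phi_1,\phi_2$ on $X$ with $\mu$-mean zero such that $\phi_v:=v_1\phi_1+v_2\phi_2$ satisfies
\[
E(\phi_v\mu)<0\quad\text{for all }v\in\R^2\setminus\{0\}.
\]
\end{lem}

\begin{proof}
The first assertion holds because $u_\mu$ is continuous, $u_\mu\ge t$, and $\int u_\mu\,d\mu=E(\mu)\le t$.

Since $t>0$, the measure $\mu$ is not a Dirac measure. Suppose that $\supp\mu=\{x,y\}$.
Then $u_\mu(x)=u_\mu(y)=t$ shows that both masses are $1/2$ and that $d(x,y)=a$.
Some $z\in X$ lies within $a/2+\eta\le5a/8$ of both $x$ and $y$. As $(5/8)^3<1/4$, we get $u_\mu(z)\le(5a/8)^{3/2}<t$, a contradiction.

Hence $\supp\mu$ contains three distinct points $x_0,x_1,x_2$.
The numbers $d(x_i,x_j)^{3/4}$ satisfy the strict triangle inequalities. So there are non-collinear points $p_0,p_1,p_2\in\R^2$ with $k(x_i,x_j)=|p_i-p_j|^2$. If $c_0+c_1+c_2=0$, then
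\[
E\Big(\sum_ic_i\delta_{x_i}\Big)=-2\Big|\sum_ic_ip_i\Big|^2.
\]
Thus $E$ is negative definite on the span of $\delta_{x_1}-\delta_{x_0}$ and $\delta_{x_2}-\delta_{x_0}$.
Take Lipschitz functions $\psi_i\ge0$ with $\int\psi_i\,d\mu=1$ that are supported in small balls around $x_i$.
As the balls shrink, $\psi_i\mu\to\delta_{x_i}$. Therefore $\phi_i:=\psi_i-\psi_0$, $i=1,2$, have the required property for small balls.
\end{proof}

We draw two consequences. The first is that $V^\circ$ does not split into pieces near a point of $V$.

\begin{lem}\label{connect}
Let $z,z'$ be centers of $\mu\in V$. There exists $C>0$ such that, for all sufficiently small $s>0$, the measures $(1-s)\mu+s\delta_z$ and $(1-s)\mu+s\delta_{z'}$ are joined in $V^\circ$ by a path of length at most $Cs$.
\end{lem}

\begin{proof}
Suppose that $\mu$ is regular, and take $w\in X$ with $c:=t-u_\mu(w)>0$. For $\nu:=(1-\lambda)\delta_z+\lambda\delta_w$ with $\lambda\in[0,1]$, we have $B(\mu,\nu)\le t-\lambda c$ and $E(\nu)\le2\lambda k(z,w)$. Hence
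\[
E((1-s)\mu+s\nu)\le(1-s^2)t-2s\lambda\big((1-s)c-s\,k(z,w)\big),
\]
which is less than $t$ for small $s$, uniformly in $\lambda$. The same holds for $z'$, so we can pass through $(1-s)\mu+s\delta_w$.

Suppose that $\mu$ is critical. Then $u_\mu(z)=t$, so that $\sigma:=\delta_z-\mu$ satisfies $B(\mu,\sigma)=0$ and $E(\sigma)=-t$.
By Lemma \ref{index}, we also have $B(\mu,\phi_v\mu)=t\int\phi_v\,d\mu=0$ for all $v$.
Choose $v\ne0$ in the kernel of the linear form $v\mapsto B(\sigma,\phi_v\mu)$. Then $E<0$ on the segment from $\sigma$ to $\phi_v\mu$.
Choose $v'$ for $\sigma':=\delta_{z'}-\mu$ in the same way, and join $v$ to $v'$ by a polygonal path in $\R^2\setminus\{0\}$.
We obtain a polygonal path $\Gamma$ from $\sigma$ to $\sigma'$ such that $B(\mu,\tau)=0$ and $E(\tau)<0$ for all $\tau\in\Gamma$.
For small $s$, we have $\mu+s\tau\in P(X)$ at the vertices of $\Gamma$, and hence along $\Gamma$. Since $E(\mu+s\tau)=t+s^2E(\tau)<t$, the path $\mu+s\Gamma$ is as required.
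\end{proof}

The second consequence is that paths can be pushed into $V^\circ$ with almost no gain in length.

\begin{lem}\label{push}
Every $\mu\in V$ has a neighborhood $U$ in $V$ with the following property. For any Lipschitz path $\gamma\colon[0,1]\to U$, there exist paths $\gamma_j$ in $V^\circ$ whose endpoints converge to those of $\gamma$ and which satisfy $\limsup_jL(\gamma_j)\le L(\gamma)$.
\end{lem}

\begin{proof}
If $\mu$ is regular, take $w$ with $u_\mu(w)<t$ and put $U:=\{\nu\in V\mid u_\nu(w)<t\}$. By Lemma \ref{cone}, the paths $(1-s)\gamma+s\delta_w$ with $s\to0+$ have the required properties.

Let $\mu$ be critical. For $\nu\in P(X)$ and $v\in\R^2$, we set
\[
\sigma_\nu(v):=\Big(\phi_v-\int\phi_v\,d\nu\Big)\nu,\qquad\Psi(\nu,v):=\nu+\sigma_\nu(v).
\]
If $|v|$ is small, then $\Psi(\nu,v)\in P(X)$ for all $\nu$.
We have
\[
\int f\,d\sigma_\nu(v)=\int f\phi_v\,d\nu-\int f\,d\nu\int\phi_v\,d\nu.
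\]
Applying this to $1$-Lipschitz functions $f$ vanishing at a fixed point, we find $C>0$ with
\begin{equation}\label{lip}
\|\sigma_\nu(v)\|\le C|v|,\qquad\|\sigma_\nu(v)-\sigma_{\nu'}(v)\|\le C|v|\,\|\nu-\nu'\|.
\end{equation}
Furthermore, $E(\Psi(\nu,v))=E(\nu)+\langle G(\nu),v\rangle+E(\sigma_\nu(v))$, where
\[
G_i(\nu):=2\iint k(x,y)\phi_i(y)\,d\nu(x)\,d\nu(y)-2E(\nu)\int\phi_i\,d\nu
\]
is Lipschitz in $\nu$.
The quadratic form $v\mapsto E(\sigma_\nu(v))$ depends continuously on $\nu$ and is negative definite at $\nu=\mu$. So there exist $c>0$ and a neighborhood $U$ of $\mu$ in $V$ such that
\begin{equation}\label{descent}
E(\Psi(\nu,v))\le t+\langle G(\nu),v\rangle-c|v|^2\qquad(\nu\in U).
\end{equation}

Let $\gamma$ be a Lipschitz path in $U$. Put $h:=G_1\circ\gamma$ and $n(y):=\#h^{-1}(y)$.
Since $h$ is Lipschitz, $n$ is integrable by Banach's indicatrix theorem. Since $1/y$ is not integrable at $0$, there exist $y_j\to0+$ with $y_j\,n(y_j)\to0$.
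Fix $y:=y_j$ with $j$ large, and put $s:=2y/c$.
The finite set $h^{-1}(y)$ divides $[0,1]$ into intervals, on each of which either $h\ge y$ or $h\le y$.
On an interval of the first kind we follow $\Psi(\gamma(\cdot),(-s,0))$, and on one of the second kind we follow $\Psi(\gamma(\cdot),(s,0))$.
At a division point $\tau$ where the kind changes, we insert the path $\Psi(\gamma(\tau),v)$, where $v$ runs along a half of the circle $|v|=s$ from $(\pm s,0)$ to $(\mp s,0)$ on which $G_2(\gamma(\tau))v_2\le0$.

Along the resulting path $\gamma_j$, we always have $|v|=s$ and $\langle G,v\rangle\le sy=cs^2/2$. Thus $\gamma_j$ lies in $V^\circ$ by \eqref{descent}.
By \eqref{lip}, its endpoints are within $Cs$ of those of $\gamma$, and
\[
L(\gamma_j)\le(1+Cs)L(\gamma)+\pi Cs\,n(y).
\]
The right-hand side tends to $L(\gamma)$ as $j\to\infty$.
\end{proof}

\begin{prop}\label{conv}
Let $X_n\to X$ in the Hausdorff distance in a compact metric space $Z$, and let $a_n\to a$, where $a>0$ and $a\ge8\eta(X)$. Denote by $\rho_n$ the length metric of $V_n:=V_{a_n}(X_n)$. Then the following hold.
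\begin{enumerate}
\item $V_n\to V$ in the Hausdorff distance in $P(Z)$.
\item If $\mu_n,\nu_n\in V_n$ converge to $\mu,\nu$, then $\rho_n(\mu_n,\nu_n)\to\rho(\mu,\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Every cluster point of a sequence $\mu_n\in V_n$ belongs to $V$. Every point of $V^\circ$ is a limit of points of $P(X_n)$, and these belong to $V_n$ for large $n$. Since $V^\circ$ is dense in $V$ and $P(Z)$ is compact, (1) follows.

We prove (2). If $\gamma$ is a path in $V^\circ$ from $\mu$ to $\nu$, and if $\mu_n,\nu_n\in V_n$ converge to $\mu,\nu$, then
\begin{equation}\label{transfer}
\limsup_{n\to\infty}\rho_n(\mu_n,\nu_n)\le L(\gamma).
\end{equation}
Indeed, $\max_\gamma E<t$ and $E$ is uniformly continuous. So a fine polygon inscribed in $\gamma$, with its vertices moved slightly into $P(X_n)$, lies in $V_n$ for large $n$.

We first treat the case $\mu=\nu$. Take centers $z_n$ of $\mu_n$ and $z_n'$ of $\nu_n$. It suffices to consider subsequences along which they converge, say to $z$ and $z'$. These limits are centers of $\mu$.
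By Lemma \ref{cone}, the segments from $\mu_n$ to $(1-s)\mu_n+s\delta_{z_n}$ and from $\nu_n$ to $(1-s)\nu_n+s\delta_{z_n'}$ lie in $V_n$.
Lemma \ref{connect} and \eqref{transfer} now give
\[
\limsup_{n\to\infty}\rho_n(\mu_n,\nu_n)\le(2\diam Z+C)s
\]
for all small $s>0$. Hence $\rho_n(\mu_n,\nu_n)\to0$. Note that this also applies to any subsequence of $\{V_n\}$.

It follows that $\bar\rho(\mu,\nu):=\limsup_n\rho_n(\mu_n,\nu_n)$ depends only on $\mu,\nu\in V$. It satisfies the triangle inequality.
Moreover, $\mu^j\to\mu$ in $V$ implies $\bar\rho(\mu^j,\mu)\to0$.
Otherwise we could find $\ep>0$, indices $n_j\to\infty$, and points $\alpha_j,\beta_j\in V_{n_j}$, both converging to $\mu$, with $\rho_{n_j}(\alpha_j,\beta_j)>\ep$. This contradicts the case just proved.

Let $\gamma$ be a Lipschitz path in $V$ from $\mu$ to $\nu$. Divide it into finitely many pieces, each contained in a neighborhood given by Lemma \ref{push}.
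By that lemma, \eqref{transfer}, and the previous paragraph, the $\bar\rho$-distance between the endpoints of each piece is at most its length. Summing up, we get $\bar\rho(\mu,\nu)\le L(\gamma)$. Thus $\bar\rho\le\rho$.

Conversely, by the Arzel\`a-Ascoli theorem and (1), paths in $V_n$ of bounded length and constant speed subconverge to a path in $V$. Since length is lower semicontinuous, we have $\rho(\mu,\nu)\le\liminf_n\rho_n(\mu_n,\nu_n)$. This proves (2).
\end{proof}

From now on, $V_a(X)$ is regarded as a metric space with the metric $\rho_a$.

\begin{cor}\label{thick}
If $a>0$ and $a\ge8\eta(X)$, then $V_a(X)$ is a compact geodesic space, its topology is the weak topology, and
\begin{equation}\label{close}
\gh(V_a(X),X)\le a+\frac{4\eta(X)\diam X}{a}.
\end{equation}
The map $(X,a)\mapsto V_a(X)\in\G$ is continuous on the set of such pairs.
\end{cor}

\begin{proof}
The metric $\rho$ is finite by Lemmas \ref{cone} and \ref{dirac}, and it dominates the norm distance. Proposition \ref{conv} for a constant sequence shows that it is weakly continuous.
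Hence $(V,\rho)$ is a compact length space with the weak topology, and so it is geodesic.
The estimate \eqref{close} follows from Lemmas \ref{cone} and \ref{dirac}.

For a convergent sequence of pairs, embed the spaces into a common $Z$, and let $\ep_n$ be the Hausdorff distance between $V_n$ and $V$ in $P(Z)$.
Consider the correspondence $\{(\mu',\mu)\in V_n\times V\mid\|\mu'-\mu\|\le\ep_n\}$. Its distortion tends to zero by Proposition \ref{conv}, the continuity of $\rho$, and compactness.
\end{proof}

\section{$\G$ is homeomorphic to $\ell^2$}\label{sec:geod}

We formulate both steps so that they apply to other subspaces as well.

\begin{prop}\label{genret}
Let $\cC\subset\G$ be a closed set containing the one-point space, and let $K\ge24$. Suppose that $V_a(X)\in\cC$ whenever $a>K\dist(X,\cC)$.
Then there exists a retraction $\Phi\colon\M\to\cC$ such that
\[
\gh(\Phi(X),X)\le(K+1)\sqrt{\diam X\cdot\dist(X,\cC)}.
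\]
\end{prop}

\begin{proof}
Put $\theta:=\dist(X,\cC)$ and $D:=\diam X$. Then $\theta\le D/2$, and $\eta(X)\le3\theta$ by \eqref{eta}. We define
\[
\Phi(X):=V_a(X)\quad\text{with }a:=K\sqrt{\theta D}\quad\text{if }\theta>0,
\]
and $\Phi(X):=X$ if $\theta=0$.
If $\theta>0$, then $a>K\theta\ge8\eta(X)$. Hence $\Phi$ takes values in $\cC$, and it is continuous on $\M\setminus\cC$ by Corollary \ref{thick}.
By \eqref{close}, we have $\gh(\Phi(X),X)\le(K+12/K)\sqrt{\theta D}$. This gives the estimate, and with it the continuity at the points of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
By \eqref{eta} and Corollary \ref{thick}, Proposition \ref{genret} applies with $\cC=\G$ and $K=24$.
\end{proof}

The next lemma is a parametrized form of the argument in \cite[Lemma 3.1]{KNS}. Ishiki \cite{I3} uses products with equilateral spaces for the same purpose in $\M$.

\begin{lem}\label{recog}
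Let $\A$ be a retract of $\M$. Suppose that, for every positive integer $m$, there exists a map $F_m\colon\A\times(0,1]\to\A$ with
\[
\gh(F_m(X,r),X)\le r\quad\text{and}\quad\Pack(F_m(X,r),r)\ge m.
\]
Then $\A$ is homeomorphic to $\ell^2$.
\end{lem}

\begin{proof}
The set $\A$ is closed in $\M$, and it is an AR by Theorem \ref{ishiki}. We verify the condition of Theorem \ref{tor}.
Let $e$ be the gauge of $\mathcal U$ and put $e_n:=\min_Qe\circ f_n>0$. We define inductively
\[
g_n(q):=F_{m_n}\big(f_n(q),e(f_n(q))\big),
\]
where $m_n\ge n$ exceeds the supremum of $\Pack(\cdot,e_n)$ on the compact set $g_1(Q)\cup\dots\cup g_{n-1}(Q)$.
Then $g_n$ is $\mathcal U$-close to $f_n$. Since $\Pack(g_n(q),e_n)\ge m_n$, the compact sets $g_n(Q)$ are pairwise disjoint.

It remains to show that they form a locally finite family. Suppose that $g_{n_j}(q_j)\to Y\in\A$ with $n_j\to\infty$, and put $s:=e(Y)/2$.
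By \eqref{gauge}, we have $e(f_{n_j}(q_j))>s$ for large $j$. Then \eqref{pack} yields
\[
n_j\le\Pack(g_{n_j}(q_j),s)\le\Pack(Y,s/2)
\]
for large $j$, which is impossible.
\end{proof}

Let $S_m$ be the tree obtained by gluing $m$ unit segments at a common endpoint.

\begin{proof}[Proof of Theorem \ref{geod}]
By Theorem \ref{retract}, Lemma \ref{recog} applies to $\G$ with $F_m(X,r):=X\times_\infty rS_m$.
\end{proof}

\section{$\cR(N)$ is homeomorphic to $\ell^2$}\label{sec:riem}

Throughout this section, $N$ is a closed connected smooth manifold with $\dim N\ge3$.
A map is \emph{monotone} if its fibers are connected.

\begin{thm}[Walsh \cite{W}]\label{walsh}
Let $Y$ be a compact connected polyhedron. Every map $N\to Y$ that is surjective on fundamental groups is homotopic to a monotone surjection.
\end{thm}

The next proposition belongs to Ferry and Okun \cite{FO}. We include a proof of the form that we need.

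\begin{prop}\label{realize}
If $Y\in\G$ admits a monotone surjection $f\colon N\to Y$, then $Y\in\cR(N)$.
\end{prop}

\begin{proof}
Fix $\ep\in(0,1)$, and put $\beta:=\sqrt\ep$ and $d_f(p,q):=d_Y(f(p),f(q))$.
Since $f$ is uniformly continuous, a large multiple $g$ of any Riemannian metric satisfies
\begin{equation}\label{coarse}
d_f\le d_g+\ep.
\end{equation}
Take a finite $\ep$-net $A$ in $(N,g)$. Then $f(A)$ is a $2\ep$-net in $Y$.

We index by $j$ the pairs of distinct points $p,q\in A$ with $d_f(p,q)\le5\beta$, and put $l_j:=d_f(p,q)+3\ep$.
Let $W_j$ be the open $\ep$-neighborhood of a geodesic from $f(p)$ to $f(q)$. As $f$ is a closed monotone surjection, the open set $f^{-1}(W_j)$ is connected. Join $p$ to $q$ by a smooth arc in it.
Since $\dim N\ge3$, we may assume that these arcs meet each other and $A$ only at their endpoints.
Removing two end pieces of length less than $\ep$ from each arc, we get disjoint compact arcs $\alpha_j$.
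Choose $r\in(0,\ep)$ so small that the closed $r$-neighborhoods $U_j$ of $\alpha_j$ are disjoint, lie in $f^{-1}(W_j)$, and miss $A$ and the end pieces of the other arcs. Note that $\diam f(U_j)\le l_j-\ep$.

Take continuous functions $\psi_j\colon[0,r]\to(0,\infty)$ with $\psi_j\le1$ on $[0,r/2]$, $\psi_j\ge1$ on $[r/2,r]$, and
\[
\psi_j(0)\,\mathrm{length}_g(\alpha_j)\le\ep,\qquad\psi_j(r)=1,\qquad\int_{r/2}^r\psi_j=\frac{l_j}2.
\]
Put $w:=\psi_j(d_g(\cdot,\alpha_j))$ on $U_j$ and $w:=1$ elsewhere. Let $d_w$ be the length metric of $w^2g$. Approximating $w$ uniformly by smooth functions shows that $(N,d_w)\in\cR(N)$.

We estimate $d_w$ from above. Going to $\alpha_j$, along it, and out again, we see that $U_j$ has $d_w$-diameter at most $l_j+2\ep$.
Hence $d_w(p,q)\le d_f(p,q)+7\ep$ for the pairs above.
Following a short $g$-geodesic until it meets $A$ or some $U_j$, we also see that $A$ is a $12\beta$-net for $d_w$.
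For arbitrary $p,q\in A$, divide a geodesic from $f(p)$ to $f(q)$ into at most $1+\diam Y/\beta$ pieces of length at most $\beta$, and replace the interior division points by points of $f(A)$ within $2\ep$. This gives
\[
d_w(p,q)\le d_f(p,q)+11(1+\diam Y)\beta.
\]

We estimate $d_w$ from below. Let $\gamma$ be a Lipschitz path from $p\in A$ to $q\in A$.
Consider the maximal open intervals on which $d_g(\gamma,\alpha_j)<r$ for some $j$, and keep those on which this distance reaches $r/2$. There are finitely many of them.
On each, $\gamma$ has $w$-length at least $l_j$, while the $d_f$-distance between its endpoints is at most $l_j-\ep$.
On the complementary intervals we have $w\circ\gamma\ge1$, so \eqref{coarse} applies with an error $\ep$ for each. The number of these exceeds the number of the former intervals by one.
Summing up, we obtain $d_f(p,q)\le d_w(p,q)+\ep$.

Therefore $(N,d_w)\to Y$ in $\M$ as $\ep\to0$.
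\end{proof}

We next show that the thickening of a space close to $Y$ has no more loops than $Y$.

\begin{lem}\label{loops}
Let $X$ be a finite metric space and let $Y\in\G$. If $\gh(X,Y)<\theta$ and $a\ge400\theta$, then $V_a(X)$ is a compact connected polyhedron, and there exists a map $f\colon Y\to V_a(X)$ that is surjective on fundamental groups.
\end{lem}

\begin{proof}
Put $b:=24\theta\ge8\eta(X)$ and $V_c:=V_c(X)$ for $c\in[b,a]$. Each $V_c$ is a compact semialgebraic subset of the simplex $P(X)$, and hence a polyhedron. It is connected by Corollary \ref{thick}.

Embed $X$ and $Y$ in a common space at Hausdorff distance less than $\theta$. For $\mu\in P(X)$ and a point $y$ of that space, put $R(\mu,y):=(\int k(y,\cdot)\,d\mu)^{2/3}$. Minkowski's inequality gives
\begin{gather*}
E(\mu)^{2/3}\le2R(\mu,y),\\
|R(\mu,y)-R(\mu,y')|\le d(y,y')\le R(\mu,y)+R(\mu,y').
\end{gather*}
In particular, the convex set $\{\mu\in P(X)\mid R(\mu,y)\le c/4\}$ is contained in $V_c$.
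For $y\in Y$, let $f(y)\in P(X)$ have masses proportional to $\max\{\theta-d(x,y),0\}$, $x\in X$. Then $f$ is continuous and $R(f(y),y)\le\theta$, so that $f(Y)\subset V_b$.
Fix $y_0\in Y$. Loops of measures will be based at $f(y_0)$, and homotopies will fix the base point.

We claim that every loop in $V_a$ is homotopic in $V_a$ to a loop in $V_b$.
Since $V_a$ is a compact polyhedron, there is $\ep>0$ such that loops in $V_a$ that are $\ep$-close in norm are homotopic.
By Proposition \ref{conv}(2) and compactness, there is $\beta\in(0,\ep/4)$ such that
\[
c\in[b,a],\ \ \mu,\nu\in V_c,\ \ \|\mu-\nu\|\le3\beta\quad\Longrightarrow\quad\rho_c(\mu,\nu)<\ep/2.
\]
By Proposition \ref{conv}(1), there is $\omega>0$ such that $V_c$ and $V_{c'}$ are at Hausdorff distance at most $\beta$ whenever $c,c'\in[b,a]$ and $|c-c'|\le\omega$.
Given a loop in $V_c$, divide it into arcs of diameter at most $\beta$. Move the division points other than the base point into $V_{c'}$ by at most $\beta$, and join consecutive points in $V_{c'}$ by paths of length less than $\ep/2$.
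The new loop is $\ep$-close to the old one. Finitely many such steps prove the claim.

Let $\gamma\colon[0,1]\to V_b$ be a loop. Each $\mu\in V_b$ has a center, so some $y\in Y$ satisfies $R(\mu,y)\le b+\theta$.
For a fine partition $0=s_0<\dots<s_m=1$, we can thus choose points $y_i\in Y$, with $y_m=y_0$ the base point, such that
\[
R(\gamma(s_i),y_i)\le b+\theta,\qquad R(\gamma(s),y_i)\le b+2\theta\quad(s_i\le s\le s_{i+1}).
\]
Then $d(y_i,y_{i+1})\le2b+3\theta$. Let $\xi$ be the loop in $Y$ that follows a geodesic from $y_i$ to $y_{i+1}$ on $[s_i,s_{i+1}]$. For all $s$, we have
\[
R(\gamma(s),\xi(s))\le3b+5\theta=77\theta\le a/4,\qquad R(f(\xi(s)),\xi(s))\le a/4.
\]
So the linear homotopy between $\gamma$ and $f\circ\xi$ stays in $V_a$. This proves the surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riem}]
By scaling, $\cR(N)$ contains the one-point space. We verify the assumption of Proposition \ref{genret} with $K=400$.
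Let $a>400\dist(X,\cR(N))$ and put $\theta:=a/400$. Take a Riemannian metric $g$ such that $Y:=(N,d_g)$ satisfies $\gh(X,Y)<\theta$.
Take finite subsets $X_n\subset X$ converging to $X$ with $\gh(X_n,Y)<\theta$.
By Lemma \ref{loops}, Theorem \ref{walsh}, and Proposition \ref{realize}, we have $V_a(X_n)\in\cR(N)$. Corollary \ref{thick} then gives $V_a(X)\in\cR(N)$.
Hence $\cR(N)$ is a retract of $\M$.

For $Y=(N,d_g)$, the geodesic space $Y\times_\infty rS_m$ is a compact polyhedron homotopy equivalent to $N$. It belongs to $\cR(N)$ by Theorem \ref{walsh} and Proposition \ref{realize}.
By continuity, the same holds for every $Y\in\cR(N)$. Lemma \ref{recog} with $F_m(Y,r):=Y\times_\infty rS_m$ completes the proof.
\end{proof}

\section{$\Tf$ and $\Mf$ are homeomorphic to $\lf$}\label{sec:fin}

In this section, a small factor is used not only to create separated points but also to record a number.

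\begin{lem}\label{code}
Let $\A\subset\M$. Suppose that we are given a map $\A\times[0,\infty)\ni(X,r)\mapsto X\oplus r\in\A$ and functions $c_X\colon(0,\infty)\to[0,\infty)$, $X\in\A$, such that
\begin{enumerate}
\item $\gh(X\oplus r_1\oplus\dots\oplus r_m,X)\le\max_ir_i$,
\item $c_{X\oplus r}(s)=c_X(s)+1$ for $s<r$, and $c_{X\oplus r}(s)=c_X(s)$ for $s\ge r$,
\item $c_X(s)\le\Pack(X,s)$.
\end{enumerate}
Then $\A$ satisfies {\rm(b)} and {\rm(c)} of Theorem \ref{mog}.
\end{lem}

\begin{proof}
For (b), let $e$ be the gauge of $\mathcal U$, put $s:=\frac12\min_Ke$, and take an integer $m>\sup_K\Pack(\cdot,s/2)$.
Let $h(X)$ be obtained from $X$ by applying $\oplus\,e(X)$ exactly $m$ times.
If $h(X_n)\to Y\in K$, then $e(X_n)>s$ for large $n$ by \eqref{gauge}. By (2), (3), and \eqref{pack}, this gives $m\le\Pack(Y,s/2)$, a contradiction.

For (c), fix $\ep>0$. Embed $K$ into $[1/2,1]^m$ with coordinates $x_1,\dots,x_m$, and put $x_0:=1$.
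Take continuous functions $\chi_l\colon K\to[0,1]$, $l=1,2,\dots$, whose supports miss $K_0$ and are locally finite in $K\setminus K_0$, and such that the sets $\{\chi_l=1\}$ cover $K\setminus K_0$.
List the pairs
\[
\big(\ep2^{-l}\chi_lx_i,\ \ep2^{-l-2}\big),\qquad l\ge1,\quad0\le i\le m,
\]
in lexicographic order as $(r_n,s_n)$, $n=1,2,\dots$.
The numbers $P_n:=\sup_{p\in K}\Pack(f(p),s_n)$ are finite and nondecreasing. Choose integers $m_n>P_n+\sum_{j<n}m_j$.

Let $g(p)$ be obtained from $f(p)$ by applying $\oplus\,r_n(p)$ exactly $m_n$ times, for $n=1,2,\dots$ in turn.
By (1), $\oplus\,0$ is the identity. So $g$ is well defined, agrees with $f$ on $K_0$, is $\ep$-close to $f$, and is continuous on $K\setminus K_0$.
It is also continuous at points of $K_0$, since each $r_n$ vanishes near $K_0$ and $\sup r_n\to0$.

Suppose that $g(p)=g(p')$. We claim that $r_n(p)>s_n$ implies $r_n(p')=r_n(p)$.
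If not, take $s>s_n$ strictly between these two values. Let $n'\ge n$ be the largest index such that exactly one of $r_{n'}(p)$ and $r_{n'}(p')$ exceeds $s$.
The equality $c_{g(p)}(s)=c_{g(p')}(s)$, together with (2) and (3), gives
\[
m_{n'}\le\sum_{j<n'}m_j+|c_{f(p)}(s)-c_{f(p')}(s)|\le\sum_{j<n'}m_j+P_{n'}.
\]
This contradicts the choice of $m_{n'}$, and the claim follows.

If $p\notin K_0$, choose $l$ with $\chi_l(p)=1$. The claim gives $\chi_l(p')x_i(p')=x_i(p)$ for $0\le i\le m$, whence $p'=p$.
The case $p'\notin K_0$ is symmetric, and if $p,p'\in K_0$, then $f(p)=f(p')$ gives $p=p'$. Thus $g$ is an embedding.
\end{proof}

For $X\in\M$ and $x\in X$, we put
\[
h_X(x):=\max_{y\in X}d(x,y)-\tfrac12\diam X\ge0.
\]
Under a correspondence of distortion $\theta$, this function changes by at most $3\theta/2$.
If $X$ is a real tree, then $h_X=d(o_X,\cdot)$, where $o_X$ is the common midpoint of the longest segments in $X$. In particular, the rooted tree $(X,o_X)$ depends continuously on $X\in\T$.
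The construction in the next lemma is Gromov's tree approximation \cite[Section 6.1]{G}, with $h_X$ in place of the distance from a base point.

\begin{lem}\label{tree}
The space $\T$ is a retract of $\M$.
\end{lem}

\begin{proof}
Write $h:=h_X$ and $(x|y):=\frac12\max\{h(x)+h(y)-d(x,y),0\}$.
Let $m(x,y)$ be the supremum of $\min_i(x_i|x_{i+1})$ over all chains $x=x_0,\dots,x_n=y$ with $n\ge1$. Since $h$ is $1$-Lipschitz, we have
\[
h(x)-d(x,y)\le m(x,y)\le h(x),\qquad m(x,z)\ge\min\{m(x,y),m(y,z)\}.
\]
On the compact set $\{(x,s)\mid x\in X,\ 0\le s\le h(x)\}$, the formula
\[
D((x,s),(y,s')):=s+s'-2\min\{s,s',m(x,y)\}
\]
therefore defines a $0$-hyperbolic pseudometric, which is at most $|s-s'|+2d(x,y)$.
Its metric quotient $T(X)$ is compact and path connected, and hence it is a real tree.

If $X\in\T$, then $m(x,y)=(x|y)$ is the Gromov product at $o_X$. Sending $(x,s)$ to the point of $[o_X,x]$ at distance $s$ from $o_X$ identifies $T(X)$ with $X$.

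A correspondence of distortion $\theta$ between $X$ and $X'$ changes $m$ by at most $2\theta$.
Relate $(x,s)$ to $(x',s')$ if $x$ corresponds to $x'$ and $|s-s'|\le3\theta/2$. This is a correspondence of distortion at most $7\theta$, so $T$ is continuous.
\end{proof}

\begin{lem}\label{ar}
Both $\Tf$ and $\Mf$ are ARs satisfying {\rm(a)} of Theorem \ref{mog}.
\end{lem}

\begin{proof}
Consider the metrics on $n$ labeled points with nonzero distances in $[1/j,j]$, or the edge lengths in $[1/j,j]$ on a fixed finite tree without vertices of degree two.
They form a compact subset of a Euclidean space, which maps continuously to $\M$ with fibers of bounded finite cardinality.
The image is finite-dimensional by Hurewicz's theorem on dimension-raising maps \cite{E}. This proves (a).

For $X\in\T$ and $r\ge0$, let $X_r$ consist of $o_X$ and all $x$ such that $x\in[o_X,y]$ for some $y$ with $d(x,y)\ge r$.
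By \cite[Lemma 2.6]{EPW}, for $r>0$ this trimming is continuous on rooted trees, has values in finite trees, and moves a tree by at most $r$. The same lemma shows that trimmings with a fixed root form a semigroup in $r$.
Hence $(X,r)\mapsto X_r$ is continuous, and $\Tf$ is homotopy dense in $\T$. By Lemma \ref{tree} and Theorem \ref{ishiki}, $\Tf$ is an AR.

The space $\Mf$ is contractible by scaling. By Theorem \ref{haver}, it remains to show that it is locally contractible.
Let $X\in\Mf$, and let $r>0$ be so small that every self-correspondence of $X$ with distortion less than $5r$ is the graph of an isometry.
For $Y\in\Mf$ with $\gh(Y,X)<r$, take a correspondence from $Y$ to $X$ of distortion less than $2r$. Composing it with its inverse shows that it is the graph of a surjection $\pi\colon Y\to X$. For $\lambda\in[0,1]$, let $H(Y,\lambda)$ be the metric quotient of
\[
\big(Y,\ (1-\lambda)d_Y+\lambda\,\pi^*d_X\big).
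\]
Let $(Y',\pi')$ be another such pair, and let $S$ be a correspondence from $Y$ to $Y'$ of distortion less than $r$. Then $\pi'\circ S\circ\pi^{-1}$ is an isometry of $X$, so $\pi^*d_X$ and $\pi'^*d_X$ agree along $S$.
Hence $H$ is independent of $\pi$ and is locally $1$-Lipschitz in $Y$, uniformly in $\lambda$. It is also $r$-Lipschitz in $\lambda$. Thus $H$ contracts the open $r$-ball at $X$ within itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
For $X\in\T$, let $X\oplus r$ be obtained by attaching two segments of length $r$ at $o_X$. This operation is continuous, does not move the point $o_X$, and preserves $\Tf$.
Let $2c_X(s)$ be the number of components of $X\setminus\{o_X\}$ that contain a point at distance greater than $s$ from $o_X$.
Then (1)--(3) of Lemma \ref{code} hold. Therefore $\Tf$ is homeomorphic to $\lf$ by Lemma \ref{ar} and Theorem \ref{mog}.
Applying $\oplus\,r$ exactly $m$ times defines a map $F_m$ as in Lemma \ref{recog}. Together with Lemma \ref{tree}, this shows that $\T$ is homeomorphic to $\ell^2$.

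For $X\in\Mf$, put $X\oplus r:=X\times_\infty\{0,r\}$, where $\{0,r\}\subset\R$.
Let $2^{c_X(s)}$ be the number of classes of the equivalence relation on $X$ generated by $d(x,y)\le s$.
This number is multiplicative under $l_\infty$-products and is at most $\Pack(X,s)$. So (1)--(3) hold again, and $\Mf$ is homeomorphic to $\lf$.
\end{proof}

\section{Further questions}
The assumption $\dim N\ge3$ is used in Theorem \ref{walsh} and Proposition \ref{realize}, and our method does not cover a fixed surface.

\begin{qst}
Is $\cR(N)$ homeomorphic to $\ell^2$ for every closed connected surface $N$?
\end{qst}

\begin{qst}
Is there a Lipschitz retraction from $\M$ onto $\G$?
\end{qst}

\begin{qst}
Is the space of compact $\mathrm{CAT}(0)$ spaces a retract of $\M$?
\end{qst}

\end{document}
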